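\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{openprob}{Open Problem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Welf}{\mathrm{Welfare}}
\newcommand{\Opt}{\textsc{Opt}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Good Public Projects at Every Equilibrium via Descending Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mechanisms for collective decisions, where one outcome applies to all agents and nobody can be excluded from it.
The standard example is the combinatorial public project problem with submodular values.
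It has a greedy $(1-1/e)$-approximation, yet efficient truthful mechanisms lose a polynomial factor, and simultaneous item bidding can lose a factor linear in the number $n$ of agents.
We give a prior-free, polynomial-time mechanism in which every Bayes-Nash equilibrium attains a $1-1/e-\eps$ fraction of the optimal welfare, under arbitrary correlation of types.
The construction preserves the expected welfare of any algorithm on any outcome set, so it also covers cost minimization.
It combines rebates, which resemble those in the Marshallian Match of \citet{bowers2022}, with privately observed descending counters.
The basic version may need a subsidy.
At a further factor of $1-1/n$, the budget balances exactly, and the balanced version is interim individually rational when types are independent.
\end{abstract}

\section{Introduction}
A group that can compute a good decision from everyone's preferences may still fail to reach it, because its members choose what to reveal.
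The \emph{price of anarchy} measures this failure by the welfare of the worst equilibrium.
\citet{lucier2010} asked whether a black-box approximation algorithm can be turned into a mechanism that roughly keeps its ratio at every Bayes-Nash equilibrium.
They answered positively for greedy algorithms in \emph{separable} problems, where any agent can be left out without affecting the others.
As they point out, public projects are not separable.

In the \emph{combinatorial public project problem}, at most $k$ of $m$ projects are built, and each agent has a monotone submodular value for the set that is built.
The greedy algorithm obtains $1-1/e$ of the optimal welfare \citep{nemhauser1978}.
With incentives, the known results are far worse.
A deterministic truthful mechanism needs exponential communication to improve on $m^{-1/2}$ by a polynomial factor \citep{papadimitriou2008}.
Mechanisms that are truthful in expectation and make polynomially many value queries also lose a polynomial factor \citep{dughmi2011limits}.
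Giving up truthfulness has not helped so far: simultaneous item bidding has equilibria that lose a factor proportional to $n$ \citep{lucier2013}.
To our knowledge, it was open whether any efficient prior-free mechanism has a constant Bayes-Nash price of anarchy for this problem.

There are two obstacles.
First, one agent is usually too small to overturn a bad decision, so a unilateral deviation gains nothing.
Second, the mechanism cannot buy honest advice by excluding the adviser, who will live with the decision anyway.

\paragraph{The Countdown mechanism.}
A related analysis is that of the Marshallian Match by \citet{bowers2022}.
There, a rebate makes a truthful agent's utility a fixed share of the declared surplus of her group.
Groups clear as a price descends, and nobody sees anything to react to.
A deviation that uses only the agent's own information then suffices to bound the price of anarchy, even for correlated types.
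For groups of size $k$ their bound is $1/(2k^2)$.
A public project is a single group containing everybody, so a bound of this kind says little.

Like them, we use a rebate, secrecy, and a deviation that needs only the agent's own information.
Our rebate makes each agent's utility equal to the surplus of the whole group, up to a fee she cannot affect.
A hidden clock runs down and stops at a random level.
Each agent privately sees a lagged reading of it, her \emph{counter}, and then bids.
In the rare event that her counter is zero, the mechanism bids for her, using a report collected earlier.

\subsection{Our results}

\paragraph{Arbitrary algorithms and outcomes.}
We first let an outside sponsor cover any deficit.
The mechanism does not know the prior, and types may be arbitrarily correlated.

\begin{theorem*}
Given any algorithm and $\eps>0$, there is a mechanism with polynomial overhead and the following guarantees at every Bayes-Nash equilibrium.
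\begin{enumerate}
\item With nonnegative values, an $\alpha$-approximation algorithm yields at least $\alpha-\eps$ of the optimal expected welfare. For submodular public projects this is $1-1/e-\eps$.
\item With costs, a $\rho$-approximation algorithm yields expected cost at most $\rho$ times the optimum, plus $\eps$.
\item The first guarantee also holds when agents submit no description of their valuations and answer the algorithm's value queries adaptively.
\end{enumerate}
\end{theorem*}

\paragraph{Proof ingredients.}
An occasional price test makes the early reports truthful.
The rebates then give all agents a common objective, the true welfare.
This alone leaves bad equilibria, since the agents can be stuck at a local optimum.

To escape it, we let each agent deviate by acting as though her counter were one lower.
No single deviation achieves much.
However, the \emph{sum} of their effects is almost exactly the effect of lowering the clock by one level.
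In equilibrium, therefore, lowering the clock does not raise welfare on average.
At level zero the algorithm runs on the true valuations, and its guarantee carries upward to the levels where play takes place.

\paragraph{Balanced budgets.}
We then remove the sponsor.
One random agent gives up her vote, pays the rebates and collects the fees.

\begin{theorem*}
With nonnegative values, every $\alpha$-approximation algorithm yields a prior-free mechanism whose transfers always sum to zero and whose Bayes-Nash price of anarchy is at least $(1-1/n)(\alpha-\eps)$.
If types are independent, every equilibrium is also interim individually rational.
\end{theorem*}

The results have two limitations.
For correlated types we obtain voluntary participation or budget balance, but not both in one mechanism.
Also, for general submodular valuations the incentive to report truthfully is strict but exponentially small.
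When the valuation class is simple enough, we show that the guarantee tolerates inverse-polynomial errors in best responses.

\subsection{Related work}
The closest work on public projects is \citet{lucier2013}.
Besides the linear loss above, they prove a logarithmic bound for strong Nash equilibria and study sequential bidding with complete information.
\citet{markakis2014} study another item-bidding mechanism.
For sums of matroid rank functions, a subclass of submodular valuations, \citet{dughmi2011cpp} obtains $1-1/e$ truthfully in expectation.
In allocation problems, equilibrium guarantees are known for greedy algorithms \citep{lucier2010} and for relax-and-round algorithms \citep{dutting2015}.

Black-box reductions to Bayesian incentive compatibility preserve welfare \citep{hartline2010,hartline2011,bei2011,dughmi2017}.
They need access to a product prior, and they control one equilibrium.
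For truthfulness in expectation, no general black-box reduction preserves the worst-case ratio within a subpolynomial factor \citep{chawla2012}.
Classical implementation theory controls all equilibria, but assumes that agents know each other's preferences \citep{abreu1992} or that the designer knows the prior \citep{jackson1991}.

The Marshallian Match goes back to \citet{kleinberg2016} and \citet{waggoner2019}.
Several of our components are borrowed.
Our rebate is the transfer of \citet{groves1973}, which \citet{nisan2007} studied with approximation algorithms.
Computing it from a separate report follows \citet{mezzetti2004}.
The price test is from \citet{becker1964}, and using rare tests to make incentives strict is standard \citep{abreu1992,nissim2012}.
Letting one agent absorb the budget is from \citet{green1979} and \citet{faltings2005}.

The counters adapt the contagion arguments of \citet{rubinstein1989} and \citet{carlsson1993}.
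The selection of potential maximizers under noisy information appears in \citet{ui2001} and \citet{frankel2003}, and \citet{halac2021} and \citet{morris2024} design signals for unique implementation.
Our target is different: it is the output of an approximation algorithm, which need not be an equilibrium or maximize anything.
We need no supermodularity, and our signals do not depend on the prior.

\section{Preliminaries}
There are $n$ agents and a finite set $O$ of outcomes.
Let $I$ be a set of $H+1$ consecutive integers containing $0$, where $H\ge1$.
Agent $i$ has a valuation $v_i:O\to I$ from a class $V_i$, and her utility is her value minus her net payment.
There is a known outcome $z_i$ with $v_i(z_i)=0$ for all $v_i\in V_i$.
We write $W(o)=\sum_i v_i(o)$.

In the \emph{nonnegative setting}, $I=\{0,\dots,H\}$, every $z_i$ is the same status quo outcome, and every $V_i$ contains the zero function.
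In the \emph{cost setting}, $I=\{-H,\dots,0\}$.

An agent's \emph{type} determines her valuation and may include any other information.
Types are drawn from a joint prior with finite support, which the agents know and the mechanism does not.

Messages of agent $i$ come from a set $B_i\supseteq V_i$ of functions from $O$ to $I$, given as circuits or as committed oracles.\footnote{If the algorithm reads encodings instead of making value queries, we assume that each function has one encoding. Section~\ref{sec:queries} drops the commitment.}
A randomized algorithm $\A$ maps each profile of messages to an outcome.
In the nonnegative setting it is an \emph{$\alpha$-approximation} if $\E W(\A(v))\ge\alpha\max_o W(o)$ for all $v\in\prod_i V_i$.

Finally, we assume that we can efficiently sample a random \emph{probe} outcome on which any two distinct functions in $B_i$ disagree with probability at least $1/M$.
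Only $\log M$ enters the running time.
For public projects, take a uniformly random set of projects and replace it by $\emptyset$ if it is too large.
This gives $M=2^m$.

\subsection{The Countdown mechanism}
\paragraph{Price tests.}
To \emph{test} a claim $a\in I$ by agent $i$ about an outcome $o$, draw a price $y$ uniformly from the $H$ half-integers between the endpoints of $I$.
If $a>y$, implement $o$ and charge her $y$.
Otherwise implement $z_i$ and charge nothing.

\begin{observation}\label{obs:test}
The claim $a=v_i(o)$ is optimal and gives nonnegative utility at every price.
Any other claim loses at least $1/(2H)$ in expectation.
\end{observation}
\begin{proof}
Her utility is $(v_i(o)-y)\mathbf 1[a>y]$.
If $a\ne v_i(o)$, some price lies strictly between the two, and at that price she loses at least $1/2$.
\end{proof}

\paragraph{Counters.}
Given $\eps\in(0,1/4]$ and $\gamma\in(0,1]$, set
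\[ L=\left\lceil \frac{2n^2}{\gamma\eps}\right\rceil,\qquad \kappa=\frac{\gamma}{2L}, \]
and let $T$ be the least power of two with $T\ge 1/(\kappa\eps)$.
Draw a \emph{level} $s\in\{1,\dots,T\}$ with probability $w_s$ proportional to $(1-\kappa)^{s-1}$.
Draw independent \emph{lags} $U_i$ uniformly from $\{0,\dots,L-1\}$.
Let $Y_i=s-U_i$.
Agent $i$'s counter is $N_i=\max\{Y_i,0\}$.

\paragraph{The mechanism.}
Take $\gamma=\eps/(4nH^2M)$.
No agent ever sees another's messages or counter.
\begin{enumerate}
\item Each agent submits a \emph{report} $r_i\in B_i$.
\item Each agent learns her counter. If $N_i\ge1$, she submits a \emph{bid} in $B_i$. Her \emph{effective bid} $\hat b_i$ is that bid if $N_i\ge1$, and is $r_i$ if $N_i=0$.
\item With probability $1-\eps$, the mechanism implements $o=\A(\hat b)$. Each agent with $N_i\ge1$ receives the \emph{rebate} $\sum_{j\ne i}r_j(o)$ and pays a \emph{fee} $f_i$. An agent with $N_i=0$ has no transfer.
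\item With the remaining probability $\eps$, it instead draws a uniformly random agent $i$ and a probe $o$, and tests the claim $r_i(o)$.
\end{enumerate}
The fee may be anything that agent $i$'s own messages do not affect.
In the nonnegative setting, the default is $f_i=\sum_{j\ne i}r_j(\A(0,\hat b_{-i}))$, computed with the same random coins as $o$.
An agent who always sends the zero function then has no net payment, so participation is voluntary.

The mechanism makes at most $n+1$ calls to $\A$.
Its remaining work takes expected time polynomial in $n$, $\log(HM/\eps)$ and the time to evaluate a message or draw a probe.\footnote{The binary digits of $s-1$ are independent, and digit $j$ is one with probability $q^{2^j}/(1+q^{2^j})$, where $q=1-\kappa$. Each digit can be drawn exactly by comparing a lazily generated uniform number with approximations obtained by repeated squaring.}

\paragraph{Intuition for the mechanism.}
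A report almost never affects its author's utility, so the test is enough to keep it honest.
The rebate then makes every bidder want to maximize $W$.
The next example shows why the counters are still needed.

\begin{example}
Three agents each value outcomes $x,x',x''$ at $h,0,H$ respectively, where $0<h\le H$.
Let $b$ be the bid that values them at $H,H,0$.
The algorithm outputs $x$ if all three bids equal $b$, outputs $x'$ if exactly two do, and otherwise optimizes exactly.
It is a $2/3$-approximation.
With truthful rebates and no counters, it is a strict equilibrium for everyone to bid $b$, since any unilateral change costs the deviator $3h$.
The welfare ratio is only $h/H$.
Testing the bids with probability $\eps$ does not remove this equilibrium if $h\ge\eps H$.
\end{example}

\subsection{Notation, strategies, and welfare}
A \emph{plan} for agent $i$ consists of a report $r_i$ and bids $b_i(1),\dots,b_i(T)$, one for each counter.
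We set $b_i(N)=r_i$ for $N\le0$.
A strategy assigns a distribution over plans to each type.
A profile $\sigma$ is a \emph{Bayes-Nash equilibrium} if no agent can increase her expected utility by changing her strategy.
The game is finite, so equilibria exist.

Let $\Welf(\sigma)$ be the expected value of $W$ at the implemented outcome.
Let
\[ \Welf(\A)=\E W(\A(v)),\qquad \Welf(\Opt)=\E\max_o W(o),\qquad \Delta=\E\Big[\max_o W(o)-\min_o W(o)\Big]. \]
In the nonnegative setting $\Delta=\Welf(\Opt)$.
The \emph{price of anarchy} is the infimum of $\Welf(\sigma)/\Welf(\Opt)$ over priors and equilibria.

Given $\sigma$ and an integer vector $y$ with entries at most $T$, define
\[ \Phi(y)=\E W\big(\A(b_1(y_1),\dots,b_n(y_n))\big), \]
with the expectation over types, plans and the coins of $\A$.
The values of $\Phi$ lie in an interval of length $\Delta$, and $\Phi(y)=\Phi(0)$ whenever $y\le0$.
The random vector $Y$ is independent of types and plans.
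We write $e_i$ for the $i$th unit vector.

\section{Results with a Sponsor}
We first analyze the mechanism as defined.
We then extend the analysis to approximate equilibria and to agents who answer queries adaptively.

\subsection{Sealed bids}
\paragraph{Truthful reports.}
We begin by showing that zero counters are too rare to distort the reports.

\begin{lemma}\label{lem:rare}
We have $w_1\ge\kappa$, $w_T\le1/T$, and $\Pr[N_i=0]\le\gamma$.
\end{lemma}
\begin{proof}
The weights decrease, so $w_T\le1/T$.
Summing $w_{s+1}=(1-\kappa)w_s$ over $s<T$ gives $w_1=\kappa+(1-\kappa)w_T$.
Hence $\kappa\le w_1\le\kappa+1/T\le2\kappa$.
A zero counter requires $s<L$, which has probability at most $Lw_1\le\gamma$.
\end{proof}

\begin{lemma}\label{lem:report}
In any profile, replacing $r_i$ by $v_i$ and keeping the same bids raises agent $i$'s expected utility by at least $\gamma H\Pr[r_i\ne v_i]$.
Thus in equilibrium $r_i=v_i$ almost surely.
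\end{lemma}
\begin{proof}
Fix all types and plans, with $r_i\ne v_i$.
The report affects her utility in only two events.
In her own test, which has probability $\eps/n$, the change gains at least $1/(2HM)$ in expectation by Observation~\ref{obs:test}.
This contributes at least $\eps/(2nHM)=2\gamma H$.
In Step 3 with $N_i=0$, she has no transfer, so she loses at most $H$.
That event has probability at most $\gamma$.
\end{proof}

\paragraph{The deviation and the descent lemma.}
The \emph{shift} of a plan keeps the report and bids $b_i(N-1)$ at each counter $N\ge1$.
It uses only the agent's own plan, so it is available however types are correlated.

\begin{lemma}\label{lem:shift}
In equilibrium, $\E[\Phi(Y-e_i)-\Phi(Y)]\le0$ for every agent $i$.
\end{lemma}
\begin{proof}
Let $o$ and $o'$ be the outputs of $\A$ before and after $i$ shifts, using the same coins.
Then $o'$ is the output for the vector $Y-e_i$.
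If $Y_i\le0$, then $o'=o$.
The shift changes no test and leaves her fee unchanged, so her gain is
\begin{equation}\label{eq:gain}
(1-\eps)\,\E\Big[v_i(o')-v_i(o)+\sum_{j\ne i}\big(r_j(o')-r_j(o)\big)\Big].
\end{equation}
By Lemma~\ref{lem:report}, this equals $(1-\eps)\E[\Phi(Y-e_i)-\Phi(Y)]$.
In equilibrium it is not positive.
\end{proof}

The next lemma turns these $n$ unilateral inequalities into a comparison with the profile in which all agents are truthful.

\begin{lemma}[Descent]\label{lem:descent}
Let $F$ be a function on integer vectors with entries at most $T$.
Suppose that its values lie in an interval of length $\Delta$, that $F(y)=F(0)$ for $y\le0$, and that $\sum_i\E[F(Y-e_i)-F(Y)]\le\beta$.
Then
\[ \E F(Y)\ge F(0)-2\eps\Delta-\beta/\kappa. \]
\end{lemma}
\begin{proof}
By adding a constant, assume that $F$ takes values in $[0,\Delta]$.
For $s\in\{0,\dots,T\}$ and a set $S$ of agents, let
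\[ F_s(S)=\E_U F\Big(s\mathbf 1-U-\sum_{i\in S}e_i\Big),\qquad F_s=F_s(\emptyset). \]
Then $F_0=F(0)$, $F_s(\{1,\dots,n\})=F_{s-1}$, and $\E F(Y)=\sum_{s=1}^T w_sF_s$.

We first show that shifts by different agents barely interact.
For any function $g$ of one coordinate, the average over a lag telescopes:
\[ \frac1L\sum_{u=0}^{L-1}\big(g(s-u-1)-g(s-u)\big)=\frac{g(s-L)-g(s)}{L}. \]
Apply this in two distinct coordinates $i,j\notin S$.
The quantity
\[ F_s(S\cup\{i,j\})-F_s(S\cup\{i\})-F_s(S\cup\{j\})+F_s(S) \]
becomes $L^{-2}$ times the expectation of a sum of four values of $F$, two with each sign.
Its absolute value is therefore at most $2\Delta/L^2$.
So the effect of adding $i$ to $\{1,\dots,i-1\}$ is within $2(i-1)\Delta/L^2$ of the effect of adding $i$ to $\emptyset$.
Summing over $i$,
\[ F_{s-1}-F_s\le\sum_i\big(F_s(\{i\})-F_s\big)+\frac{n^2\Delta}{L^2}. \]

Now average over $s$ with weights $w_s$.
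The right side is at most $\beta+n^2\Delta/L^2$.
Using $w_{s+1}=(1-\kappa)w_s$ and Lemma~\ref{lem:rare}, the left side is
\begin{align*}
\sum_{s=1}^T w_s(F_{s-1}-F_s)
&=w_1F_0-\kappa\E F(Y)-(1-\kappa)w_TF_T\\
&\ge\kappa\big(F(0)-\E F(Y)\big)-\Delta/T.
\end{align*}
Divide by $\kappa$, and use $1/(\kappa T)\le\eps$ and $n^2/(\kappa L^2)=2n^2/(\gamma L)\le\eps$.
\end{proof}

\begin{theorem}\label{thm:main}
For every algorithm $\A$, every prior, and every Bayes-Nash equilibrium $\sigma$ of the Countdown mechanism,
\[ \Welf(\sigma)\ge\Welf(\A)-3\eps\Delta. \]
In the nonnegative setting, an $\alpha$-approximation therefore gives a price of anarchy of at least $\alpha-3\eps$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:report}, $\Phi(0)=\Welf(\A)$.
By Lemma~\ref{lem:shift}, Lemma~\ref{lem:descent} applies to $\Phi$ with $\beta=0$.
Hence $\E\Phi(Y)\ge\Welf(\A)-2\eps\Delta$.
The tests replace the algorithm's outcome with probability $\eps$, which costs at most $\eps\Delta$.
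\end{proof}

\begin{corollary}
The combinatorial public project problem with monotone submodular valuations has a prior-free mechanism with voluntary participation and Bayes-Nash price of anarchy at least $1-1/e-3\eps$.
It runs in expected polynomial time with value queries to the messages.
\end{corollary}
\begin{proof}
The function $W$ is monotone and submodular, and $W(\emptyset)=0$.
For such functions, greedy selection of $k$ elements is a $(1-1/e)$-approximation \citep{nemhauser1978}.
Apply Theorem~\ref{thm:main} with $M=2^m$ and the default fees.
\end{proof}

\begin{corollary}
In the cost setting, let $\A$ be a $\rho$-approximation for total cost, and let $\delta\in(0,1/2]$.
There is a mechanism whose every equilibrium has expected cost at most $\rho$ times the expected optimal cost, plus $\delta$.
Its running time depends polynomially on $\log(1/\delta)$.
\end{corollary}
\begin{proof}
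We have $\Delta\le nH$, so apply Theorem~\ref{thm:main} with $\eps=\delta/(3nH)$.
\end{proof}

This covers procurement problems, such as buying a set cover or a Steiner tree from suppliers with multidimensional costs.
With zero fees, a lump sum of $nH$ to each supplier makes all equilibrium utilities nonnegative without changing incentives.

\subsection{Approximate equilibria}
Call a profile an \emph{$\eta$-equilibrium} if no agent can raise her ex ante expected utility by more than $\eta$.

\begin{proposition}\label{prop:approx}
Every $\eta$-equilibrium $\sigma$ satisfies
\[ \Welf(\sigma)\ge\Welf(\A)-3\eps\Delta-\frac{5n^2\eta}{\gamma\kappa}. \]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:report}, $\Pr[r_j\ne v_j]\le\eta/(\gamma H)$ for each $j$.
Since $W$ varies by at most $nH$, we get $\Phi(0)\ge\Welf(\A)-n^2\eta/\gamma$.

Replacing every $r_j$ by $v_j$ changes the expectation in \eqref{eq:gain} by at most $2H\cdot n\eta/(\gamma H)$.
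Hence
\[ \E[\Phi(Y-e_i)-\Phi(Y)]\le\frac{\eta}{1-\eps}+\frac{2n\eta}{\gamma}\le\frac{4n\eta}{\gamma}. \]
Apply Lemma~\ref{lem:descent} with $\beta=4n^2\eta/\gamma$, and subtract $\eps\Delta$ for the tests.
\end{proof}

The coefficient of $\eta$ is polynomial in $n$, $H$, $M$ and $1/\eps$.
For example, suppose that each agent has a private list of projects and has value one if any of them is built.
Let messages be such lists.
Probing a random single project gives $M=m$, and $H=1$.
So for this maximum coverage problem, the guarantee survives inverse-polynomial errors.

\subsection{Value queries}\label{sec:queries}
A general submodular function has no short description.
We now let agents answer queries one at a time, in any way they like, so that total communication is polynomial.

We work in the nonnegative setting.
Assume that $\A$ asks at most $Q$ value queries, never repeats one, and returns an outcome whatever answers in $I$ it receives.
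Assume also that the probe gives every outcome probability at least $1/M$.
Define $L$, $\kappa$ and $T$ as before, but from
\[ \gamma=\frac{\eps^2}{4n^3H^2M(H+1)^Q}, \]
and let $\zeta=\eps\kappa/(2n)$.
Counters still have polynomially many bits.
There are no reports and no fees.
The mechanism secretly chooses one of three modes.
\begin{itemize}
\item \emph{Main mode}, with probability $1-\eps-\zeta$.
Deal the counters and run $\A$ by querying the agents privately.
Announce the output $o$, and ask all agents simultaneously to \emph{evaluate} it.
Implement $o$, and pay each agent with a positive counter the sum of the others' evaluations.
\item \emph{Check mode}, with probability $\zeta$.
Deal a uniformly random counter vector from $\{0,\dots,T\}^n$ and proceed in the same way through the evaluations.
Then, instead of implementing $o$ and paying rebates, test a uniformly random agent's evaluation of $o$.
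\item \emph{Solo mode}, with probability $\eps$.
Contact one uniformly random agent and give her counter zero.
Run $\A$ with her, drawing all other answers independently and uniformly from $I$.
Then draw a probe and test her answer about it, asking for that answer now if $\A$ did not.
\end{itemize}

\begin{theorem}\label{thm:queries}
If $\A$ is an $\alpha$-approximation, this mechanism has Bayes-Nash price of anarchy at least $\alpha-6\eps$.
\end{theorem}
\begin{proof}
Fix an equilibrium.
Let $\Phi(y)$ now be the expected welfare of the output when agents follow their strategies with counters $\max\{y_i,0\}$.

(Evaluations.)
An evaluation affects its author's utility only through her own test in check mode.
Every counter vector has positive probability in that mode.
By Observation~\ref{obs:test}, evaluations are therefore almost surely correct under every counter vector.

(Shifts.)
Let agent $i$ behave at each counter $N\ge1$ as she would at $N-1$.
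The others then see equilibrium play under another counter vector, so their evaluations remain correct.
In main mode she gains $\E[\Phi(Y-e_i)-\Phi(Y)]$, and solo mode is unaffected.
In check mode her utility lies between $0$ and $\max_oW(o)$ both before and after the deviation, so she loses at most $\Delta$ in expectation.
Thus
\[ \E[\Phi(Y-e_i)-\Phi(Y)]\le\frac{\zeta\Delta}{1-\eps-\zeta}\le2\zeta\Delta. \]
Lemma~\ref{lem:descent} with $\beta=2n\zeta\Delta=\eps\kappa\Delta$ gives $\E\Phi(Y)\ge\Phi(0)-3\eps\Delta$.

(Level zero.)
Let $p_i$ be the probability that $i$ answers some query of $\A$ falsely when all counters are zero.
Let $p_i'$ be the same probability in her solo run.
Fix her type, her pure strategy and the coins of $\A$.
Any sequence of answers by the others that leads her to lie has probability at least $(H+1)^{-Q}$ in the solo run.
Hence $p_i\le(H+1)^Qp_i'$.

Now let her deviate by answering everything correctly at counter zero.
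In her solo run she gains at least $p_i'/(2HM)$, since the probe hits a false answer with probability at least $1/M$ whenever there is one.
She has no influence on the other solo runs.
Main mode contributes a loss of at most $\gamma\Delta$, by Lemma~\ref{lem:rare} and because she has no transfer at counter zero.
Check mode contributes a loss of at most $\zeta\Delta\le\gamma\Delta$.
Equilibrium requires
\[ \frac{\eps}{n}\cdot\frac{p_i'}{2HM}\le2\gamma\Delta, \]
which gives $p_i\le\eps\Delta/(n^2H)$.
If nobody lies, the output is $\A(v)$.
Therefore $\Phi(0)\ge\Welf(\A)-nH\sum_ip_i\ge(\alpha-\eps)\Delta$.

Altogether $\E\Phi(Y)\ge(\alpha-4\eps)\Delta$.
The other two modes cost at most $(\eps+\zeta)\Delta\le2\eps\Delta$.
\end{proof}

Greedy uses at most $nmk$ queries.
So polynomial communication suffices for a price of anarchy of $1-1/e-6\eps$ with general submodular valuations, while deterministic truthful mechanisms lose nearly $\sqrt m$.

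\section{Balanced Budgets}
The rebates can exceed the fees, because an agent's bid may steer an approximation algorithm toward an outcome that the others prefer.
In this section we fund the mechanism from within.
We assume the nonnegative setting and $n\ge2$.

\subsection{The clerk}
The mechanism first announces a uniformly random agent $c$, the \emph{clerk}.
It runs the sealed-bid Countdown mechanism among the other $n-1$ \emph{active} agents, giving $\A$ the zero function in the clerk's position.
Rebates count only active agents' reports.
The clerk pays all rebates and collects all fees and test prices, so transfers always sum to zero.

She also helps to set the fees.
She is told one uniformly random active agent $i$ and that agent's counter $N_i$, and nothing else.
She names a \emph{proxy bid} $p\in B_i$, which no active agent sees.
Agent $i$'s fee is
\[ f_i=(n-1)\sum_{j\notin\{i,c\}}r_j\big(\A(p,\hat b_{-i})\big), \]
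and all other fees are zero.
As before, the fee is charged only in Step 3 and only if $N_i\ge1$.
Agent $i$ is not told that she was selected.

\begin{theorem}\label{thm:balanced}
If $\A$ is an $\alpha$-approximation and $3\eps\le\alpha$, the mechanism with a clerk has Bayes-Nash price of anarchy at least $(1-1/n)(\alpha-3\eps)$.
\end{theorem}
\begin{proof}
Condition on $c$, and let $W_{-c}=W-v_c$.
No active agent's messages affect her own fee.
So Theorem~\ref{thm:main} applies to the active agents and shows that the expectation of $W_{-c}$ at the implemented outcome is at least $(\alpha-3\eps)\E\max_oW_{-c}(o)$.
Now $W\ge W_{-c}$.
For an optimal outcome $o^*$, the average of $W_{-c}(o^*)$ over $c$ is $(1-1/n)W(o^*)$.
\end{proof}

The same argument, with no fees, balances the mechanism of Theorem~\ref{thm:queries} at the same factor of $1-1/n$.

\subsection{Individual rationality}
The clerk wants high fees, so she looks for the proxy that is best for everyone other than $i$.
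With independent types, she and $i$ have the same beliefs about those agents.
This makes the fee large enough to cover the rebate and small enough for $i$ to accept.

\begin{theorem}\label{thm:ir}
If types are independent, then in every equilibrium of the mechanism with a clerk, every type of every agent has nonnegative expected utility.
\end{theorem}
\begin{proof}
Condition on $c$.
Reports are truthful by Lemma~\ref{lem:report}, so tests give every agent nonnegative utility.
So does Step 3 for an agent with counter zero.

Fix an active agent $i$ and a counter value $N\ge1$ that has positive probability.
For $p\in B_i$, let
\[ G(p)=\E\Big[\sum_{j\notin\{i,c\}}v_j\big(\A(p,\hat b_{-i})\big)\;\Big|\;N_i=N\Big],\qquad G^*=\max_pG(p). \]
By independence, $G$ is unchanged if we also condition on the types and private randomness of $i$ and $c$.
The proxy affects only the fee, which the clerk receives.
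So whenever she is told $(i,N)$, she picks a maximizer of $G$.
Agent $i$ is selected with probability $1/(n-1)$, and hence her expected fee is exactly $G^*$.

If $i$ bids $b$, her expected rebate is $G(b)$.
By bidding a maximizer of $G$, she would make her expected net payment zero and keep a nonnegative value.
Her equilibrium bid does at least as well.

Whatever she bids, her expected net payment to the clerk is $G^*-G(b)\ge0$, and this remains true given the clerk's type.
Summing over $i$ and averaging over counters, the clerk's expected receipts are nonnegative.
Her value for the outcome is nonnegative too.
\end{proof}

\subsection{Discussion: correlated types}
Theorem~\ref{thm:balanced} holds for every prior, but the proof of Theorem~\ref{thm:ir} uses independence.
With correlated types, the clerk and agent $i$ may face different functions $G$.
A better-informed clerk can name a fee that $i$ cannot earn back.
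A better-informed agent can earn a rebate that the clerk cannot recover.
The default fees protect the agents under every prior, but they leave the sponsor exposed.

\begin{openprob}
For submodular public projects with correlated types, is there an efficient prior-free mechanism that is individually rational, runs no expected deficit, and has constant price of anarchy?
\end{openprob}

\section{Conclusion and Future Work}
For collective decisions with transfers, asking for good welfare at every equilibrium costs essentially nothing beyond the algorithmic problem, provided that a sponsor is available.
Without a sponsor, it costs at most a further factor of $1-1/n$.
Rebates give the agents a common objective.
Private counters then force them, in equilibrium, to do about as well on that objective as the algorithm does on the truth.

\paragraph{Future work.}
The shift depends on the agent's own plan.
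Our proof therefore covers correlated equilibria, by treating a recommended plan as part of the type, but it does not cover coarse correlated equilibria.
It also assumes that agents cannot compare counters before bidding.
Removing either restriction would be valuable, as would a version of Proposition~\ref{prop:approx} with polynomial constants for all submodular valuations.
Finally, the Marshallian Match accommodates agents who must pay to learn their values.
A rare test is too weak to motivate such spending, so public projects with inspection costs seem to need another idea.

\end{document}
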